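\documentclass[11pt]{amsart}

\usepackage{amssymb}

\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Lemm}{Lemma}
\newtheorem*{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Rqs}{Remarks}

\newcommand{\fa}{f_\alpha}
\newcommand{\ii}{{\rm i}}
\newcommand{\rl}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\baselineskip=18pt

\title[Positive stable densities and the rule of signs]{Positive stable densities and the rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Simon's theorem that the $n$-th derivative of a positive stable density has exactly $n$ zeroes on $(0,+\infty)$. Up to a positive factor and a change of variable, this derivative is the Laplace transform of a function having the sign of $\sin((n+1)\theta)$, $0<\theta<\pi$, and Laguerre's rule of signs applies. The argument carries over to two-sided stable densities.
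\end{abstract}

\maketitle

\section{Introduction}

A smooth density on an open interval, tending to zero at both ends together with all its derivatives, is called bell-shaped if its $n$-th derivative has exactly $n$ zeroes in the interval for every $n\ge 0$. That there are at least $n$ zeroes follows from Rolle's theorem, so the problem is always the upper bound. For explicit densities like the Gaussian, this bound is the degree of a polynomial. This note deals with the positive stable densities $\fa$, $0<\alpha<1$, which are in general not explicit and are defined by
$$\int_0^\infty e^{-\lambda x}\fa(x)\,dx\;=\;e^{-\lambda^\alpha},\qquad \lambda\ge 0.$$

The case $n=1$ goes back to Ibragimov and Chernin \cite{IC}. The bell-shape of all stable densities was suggested by the graphs of Holt and Crow \cite{HC} and announced by Gawronski \cite{G1}, whose proof is valid only in special cases; see Section 3.3 in \cite{S}. The positive case was settled by Simon \cite{S}. Following Yamazato \cite{Y}, he factorizes $\fa$ into an exponential mixture and an infinite convolution of exponential laws. He then finds by a double induction the sign sequences of all derivatives of the finite convolutions, and concludes with Schoenberg's variation-diminishing theorem.

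The simplest proof known to us is due to Kwa\'snicki \cite{Kw}. It applies to a wide class of functions, which contains all stable densities and was shown in \cite{KS} to contain every bell-shaped function. It replaces the double induction by a shorter argument based on Gaussian regularization. It still rests on the additive factorization, and it uses Bernstein's theorem, the exponential representation of Nevanlinna--Pick functions, the variation-diminishing property of P\'olya frequency functions, and several passages to the limit. We give here a direct proof of Simon's result.

\begin{Theo}
The densities $\fa$ are bell-shaped. More precisely, for every $\alpha\in(0,1)$ and $n\ge 0$ the function $\fa^{(n)}$ has exactly $n$ zeroes on $(0,+\infty)$, all simple, and its signs alternate starting with $+$.
\end{Theo}

The only tools are Fourier inversion, Cauchy's theorem and Rolle's theorem. We write $\fa^{(n)}$ as an integral along the path of steepest descent, which is the contour of \cite{IC}, and integrate by parts once. The result is a Laplace transform whose integrand visibly changes sign $n$ times. There is no factorization and no approximation of $\fa$, and the upper bound is obtained for each $n$ separately. The contour and the rule of signs are both classical, and the plan of counting the zeroes through a variation-diminishing integral transform is already in \cite{G1}, with a different kernel. What seems to be new is the observation that the integration by parts makes the rule of signs applicable at every order.

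The complete proof is in Section 2. In Section 3, which is not needed for the Theorem, we recover the two-sided case of \cite{Kw} in the same way.

\section{Proof of the theorem}

We start with Laguerre's extension of Descartes' rule of signs to Laplace transforms; see Part V, Chapter 1 in \cite{PS}. We include the classical proof.

\begin{Lemm}[Laguerre]
Let $A$ and $w$ be continuous real functions on an open interval $I$. Assume that $A$ is strictly monotone, that $w$ has finitely many zeroes and changes sign at exactly $m$ of them, and that
$$L(t)\;=\;\int_I e^{-tA(\theta)}\,w(\theta)\,d\theta$$
converges absolutely for every $t>0$. Then $L$ has at most $m$ zeroes on $(0,+\infty)$, counted with multiplicity.
\end{Lemm}

\begin{proof}
For $k\ge 0$ and $t$ in a compact subset of $(t_1,t_2)$, the function $|A|^ke^{-tA}$ is bounded by a constant times $e^{-t_1A}+e^{-t_2A}$. Hence $L$ is smooth and can be differentiated under the integral. If $m=0$, then $L$ does not vanish. If $m\ge 1$, let $a$ be the value of $A$ at a point where $w$ changes sign. Then
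$$e^{-at}\,\big(e^{at}L(t)\big)'\;=\;\int_I e^{-tA(\theta)}\,(a-A(\theta))\,w(\theta)\,d\theta,$$
and $(a-A)w$ changes sign exactly $m-1$ times. By induction $(e^{at}L)'$ has at most $m-1$ zeroes, and by Rolle's theorem $L$ has at most $m$, multiplicities included.
\end{proof}

We next recall the inversion formula. Complex powers are taken with their principal value. The identity defining $\fa$ extends to $\re\lambda\ge 0$, and $|e^{-(\ii\xi)^\alpha}|=e^{-\cos(\pi\alpha/2)|\xi|^\alpha}$ is rapidly decreasing on $\rl$. Therefore $\fa$, extended by zero to $(-\infty,0]$, is smooth on $\rl$ and
\begin{equation}
\label{Inv}
\fa^{(n)}(x)\;=\;\frac1\pi\,\im\int_0^{\ii\infty}\lambda^n e^{\lambda x-\lambda^\alpha}\,d\lambda .
\end{equation}
In particular every $\fa^{(n)}$ vanishes at zero and, by the Riemann--Lebesgue lemma, at infinity. For $\theta\in(0,\pi)$, set
$$r(\theta)\;=\;\left(\frac{\sin\alpha\theta}{\sin\theta}\right)^{\frac1{1-\alpha}}\qquad\mbox{and}\qquad A(\theta)\;=\;r(\theta)^\alpha\cos\alpha\theta\,-\,r(\theta)\cos\theta .$$
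The following formula is the main point of this note.

\begin{Prop}
One has $A'>0$ on $(0,\pi)$. For every $n\ge 0$ and $x>0$, with $t=x^{-\alpha/(1-\alpha)}$,
\begin{equation}
\label{Main}
\fa^{(n)}(x)\;=\;\frac{t^{1+(n+1)/\alpha}}{\pi(n+1)}\int_0^\pi e^{-tA(\theta)}\,A'(\theta)\,r(\theta)^{n+1}\,\sin((n+1)\theta)\,d\theta,
\end{equation}
and the integral converges absolutely.
\end{Prop}

\begin{proof}
Set $\varphi(z)=z^\alpha-z$. The substitution $\lambda=t^{1/\alpha}z$ in (\ref{Inv}) gives
\begin{equation}
\label{Scal}
\fa^{(n)}(x)\;=\;\frac{t^{(n+1)/\alpha}}{\pi}\,\im\int_0^{\ii\infty}z^n e^{-t\varphi(z)}\,dz .
\end{equation}
Consider the curve $z(\theta)=r(\theta)e^{\ii\theta}$. It starts from the real point $z_0=\alpha^{1/(1-\alpha)}$, and $A\sim r\to+\infty$ as $\theta\to\pi$. Since $r^\alpha\sin\alpha\theta=r\sin\theta$, the function $\varphi$ is real on this curve and $\varphi(z(\theta))=A(\theta)$. Hence
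$$A'\;=\;(\alpha z^{\alpha-1}-1)\,(r'+\ii r)\,e^{\ii\theta}.$$
For $\theta\in(0,\pi)$ the first two factors are not real, so $A'$ does not vanish. As $A\to+\infty$ at $\pi$, we get $A'>0$.

We now move the integral in (\ref{Scal}) onto the curve. The integrand is holomorphic in the upper half-plane and continuous on its closure. For $R\ge 1$ and $\omega\in[\pi/2,\pi]$ one has $\cos\omega\le 0$ and $\cos\alpha\omega>\cos\omega$, so that
\begin{equation}
\label{Arc}
\re\varphi(Re^{\ii\omega})\;=\;R^\alpha\cos\alpha\omega-R\cos\omega\;\ge\;R^\alpha(\cos\alpha\omega-\cos\omega)\;\ge\;cR^\alpha
\end{equation}
for some $c>0$ depending only on $\alpha$. The integral over the circular arc from $z(\theta)$ to $\ii r(\theta)$ thus tends to zero as $\theta\to\pi$. By Cauchy's theorem, the imaginary half-axis can be replaced by the segment $[0,z_0]$ followed by the curve. The integral over the segment is real, and we obtain
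\begin{align*}
\im\int_0^{\ii\infty}z^n e^{-t\varphi(z)}\,dz\;&=\;\frac1{n+1}\int_0^\pi e^{-tA(\theta)}\,\frac{d}{d\theta}\im\big(z(\theta)^{n+1}\big)\,d\theta\\
&=\;\frac t{n+1}\int_0^\pi e^{-tA(\theta)}\,A'(\theta)\,\im\big(z(\theta)^{n+1}\big)\,d\theta .
\end{align*}
The integration by parts has no boundary terms, because $z_0$ is real and $r^{n+1}e^{-tA}\to 0$ at $\pi$. The last integral converges absolutely, by the change of variable $u=A(\theta)$ and the bound $r=O(1+|A|)$. Since $\im(z^{n+1})=r^{n+1}\sin((n+1)\theta)$, this is (\ref{Main}).
\end{proof}

\begin{Rqs}
(a) The function $A$ is the one appearing in the classical integral representation of $\fa$; see \cite{IC}, \cite{Ka} and Section 2.2 in \cite{Z}. Contours of this kind are used for higher derivatives and related integrals in \cite{G2} and \cite{MT}, and together with an integration by parts in \cite{F}, for other purposes.

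(b) For $n=1$, the proof in \cite{IC} examines the sign of $\fa''$ at a zero of $\fa'$, which is close in spirit to one step of Laguerre's induction. Remark 2 (c) in \cite{S} considers extending that proof to higher orders, and expects the computations to be prohibitive. They are avoided here because $\im(z^n\,dz)$, whose sign depends on the shape of the curve, is traded for $\im(z^{n+1})$, whose sign depends only on the polar angle.
\end{Rqs}

\noindent
{\bf End of the proof.} The function $A'(\theta)\,r(\theta)^{n+1}\sin((n+1)\theta)$ vanishes on $(0,\pi)$ only at the $n$ points $k\pi/(n+1)$, $k=1,\ldots,n$, where it changes sign. Since $x\mapsto t$ is a diffeomorphism of $(0,+\infty)$, the Proposition and the Lemma show that $\fa^{(n)}$ has at most $n$ zeroes on $(0,+\infty)$, counted with multiplicity.

Conversely, $\fa^{(n)}$ vanishes at zero and at infinity. If it has $n$ distinct zeroes in between, then $\fa^{(n+1)}$ has at least $n+1$ by Rolle's theorem. By induction from $n=0$, each $\fa^{(n)}$ has exactly $n$ zeroes on $(0,+\infty)$. They must all be simple, so the signs alternate. Finally, the identity $\fa^{(n)}(x)=\int_0^x\fa^{(n+1)}(y)\,dy$ shows that two consecutive derivatives have the same sign near zero, so the first sign is always that of $\fa$. \qed

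\section{Remarks and open questions}

\subsection{Two-sided stable densities}
Besides (\ref{Scal}) and the regularity of $\varphi$ on the upper half-plane, the proof of the Proposition uses only the following facts about the curve $z(\theta)=r(\theta)e^{\ii\theta}$, where $\theta$ runs over an open interval $I\subset(0,\pi)$ and $A(\theta)=\varphi(z(\theta))$.
\begin{itemize}
\item[(i)] On the curve, $\varphi$ is real and $\varphi'$ does not vanish.
\item[(ii)] At one end, the curve tends to a real point $z_0$, possibly zero, and $\varphi$ is real on the segment joining $0$ and $z_0$.
\item[(iii)] Near the other end, $r\to+\infty$, $A\ge cr$, and $\re\varphi\ge cr^\alpha$ on the circular arc from $z(\theta)$ to $\ii r(\theta)$, for some $c>0$.
\end{itemize}
Whenever they hold, $A$ is strictly monotone and (\ref{Main}) is true with $I$ in place of $(0,\pi)$ and $|A'|$ in place of $A'$.

Let $f$ be a two-sided stable density of index $\alpha\in(0,1)\cup(1,2]$. After an affine change of variable, see \cite{Z}, one has
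$$\int_\rl e^{-\ii\xi x}f(x)\,dx\;=\;\exp\big(-\xi^\alpha e^{\ii\pi\alpha(\rho-1/2)}\big),\qquad \xi>0,$$
where $\rho\in(0,1)$ satisfies $\alpha\rho\le 1$ and $\alpha(1-\rho)\le 1$. The bell-shape of $f$ is due to Kwa\'snicki \cite{Kw}. Our method gives it in the following form.

\begin{Theo}
For every $n\ge 0$ the function $f^{(n)}$ has exactly $n$ real zeroes, all simple. Among them, $\lceil(n+1)\rho\rceil-1$ are positive and $\lceil(n+1)(1-\rho)\rceil-1$ are negative.
\end{Theo}

\begin{proof}
Set $\beta=\pi(1-\rho)$. For $x>0$, formula (\ref{Scal}) holds for $f$ with the same $t$ and with $\varphi(z)=e^{-\ii\alpha\beta}z^\alpha-z$. This function is real on the curve
$$r(\theta)\;=\;\left(\frac{\sin\alpha(\theta-\beta)}{\sin\theta}\right)^{\frac1{1-\alpha}},\qquad \theta\in I=(\beta,\pi).$$
On this curve $z\varphi'(z)=\alpha\varphi(z)-(1-\alpha)z$ is not real, which gives (i).

Suppose $\alpha<1$. Then $r\to 0$ at $\beta$, which gives (ii), and $A\sim r\to+\infty$ at $\pi$. Since $|\omega-\beta|\le\omega$ for $\omega\in[\pi/2,\pi]$, the estimate (\ref{Arc}) holds with $\cos\alpha(\omega-\beta)$ in place of $\cos\alpha\omega$. This gives (iii).

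Suppose $\alpha>1$. If $\alpha\rho<1$, then $r\to 0$ at $\pi$. If $\alpha\rho=1$, then $r\to\alpha^{1/(1-\alpha)}$ at $\pi$ and $\varphi$ is real on the negative half-axis. In both cases (ii) holds. At $\beta$ one has $r\to+\infty$ and $A\sim r^\alpha$. Moreover $\alpha|\pi/2-\beta|\le\pi(1-\alpha/2)<\pi/2$. For $\theta$ near $\beta$ and $\omega$ between $\theta$ and $\pi/2$, the number $\cos\alpha(\omega-\beta)$ is therefore bounded below by some $c'>0$, and $\re\varphi(re^{\ii\omega})\ge c'r^\alpha-r$. This gives (iii).

The function $\sin((n+1)\theta)$ changes sign $\lceil(n+1)\rho\rceil-1$ times on $(\beta,\pi)$. By the Lemma, this bounds the number of positive zeroes of $f^{(n)}$, counted with multiplicity. Changing $x$ into $-x$ changes $\rho$ into $1-\rho$, so there are at most $\lceil(n+1)(1-\rho)\rceil-1$ negative zeroes. At the origin, Fourier inversion yields
$$f^{(n)}(0)\;=\;\frac{\Gamma((n+1)/\alpha)}{\pi\alpha}\,\sin((n+1)\beta).$$
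If $(n+1)\rho$ is not an integer, the two bounds add up to $n$ and $f^{(n)}(0)\ne 0$. If it is an integer, they add up to $n-1$, and the origin is a simple zero because $(n+2)\rho$ is not an integer. In both cases there are at most $n$ real zeroes counted with multiplicity. All derivatives of $f$ vanish at $\pm\infty$, so Rolle's theorem provides $n$ distinct zeroes, and every bound is attained.
\end{proof}

\subsection{The case $\alpha=1$}
The $n$-th derivative of the Cauchy density is a positive function times a polynomial of degree $n$, so this density is bell-shaped. Any other stable density $f$ of index one satisfies, after an affine change of variable,
$$\int_\rl e^{-\ii\xi x}f(x)\,dx\;=\;\exp\big(\ii\xi\log\xi-(\pi/2+b)\xi\big),\qquad \xi>0,$$
for some $b\ge 0$. Formula (\ref{Scal}) then holds for all real $x$, with $\alpha=1$, $t=e^{-x}$ and $\varphi(z)=-z(\log z+\ii b)$. This function is real on the curve
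$$r(\theta)\;=\;e^{-(\theta+b)\cot\theta},\qquad \theta\in(0,\pi),$$
where $A=r(\theta+b)/\sin\theta$, the numerator being the product of $r$ and $\theta+b$. The identity $z\varphi'(z)=\varphi(z)-z$ gives (i). Condition (ii) holds at $\theta=0$, with $z_0=0$ if $b>0$ and $z_0=1/e$ if $b=0$. Condition (iii) holds at $\pi$, since there $r$ and $A/r$ tend to infinity and
$$\re\varphi(Re^{\ii\omega})\;=\;R\,\big((\omega+b)\sin\omega-\cos\omega\,\log R\big)\;\ge\;R$$
for $R\ge e$ and $\omega\in[\pi/2,\pi]$. By the Lemma and Rolle's theorem, $f^{(n)}$ has exactly $n$ real zeroes, all simple. Every stable density is now covered.

\subsection{Beyond stable laws}
Stability enters through (\ref{Scal}), where scaling gathers the dependence on $x$ into the single parameter $t$. This is why one path of steepest descent serves for all $x$. For the other functions treated in \cite{Kw}, such as the densities of generalized Gamma convolutions, the path in general changes shape with $x$ and our argument does not apply. We do not know whether their bell-shape can also be read off from a contour integral.

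\begin{thebibliography}{99}

\bibitem{F}
S.~Fourati. On some analytical properties of stable densities. arXiv:1604.07705, 2016.

\bibitem{G1}
W.~Gawronski. On the bell-shape of stable densities. {\em Ann. Probab.} {\bf 12}, 230--242, 1984.

\bibitem{G2}
W.~Gawronski. Asymptotic forms for the derivatives of one-sided stable laws. {\em Ann. Probab.} {\bf 16}, 1348--1364, 1988.

\bibitem{HC}
D.~R.~Holt and E.~L.~Crow. Tables and graphs of the stable probability density functions. {\em J. Res. Nat. Bur. Standards} {\bf 77B}, 143--198, 1973.

\bibitem{IC}
I.~A.~Ibragimov and K.~E.~Chernin. On the unimodality of stable laws. {\em Teor. Veroyatnost. i Primenen.} {\bf 4}, 453--456, 1959.

\bibitem{Ka}
M.~Kanter. Stable densities under change of scale and total variation inequalities. {\em Ann. Probab.} {\bf 3}, 697--707, 1975.

\bibitem{Kw}
M.~Kwa\'snicki. A new class of bell-shaped functions. {\em Trans. Amer. Math. Soc.} {\bf 373}, 2255--2280, 2020.

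\bibitem{KS}
M.~Kwa\'snicki and T.~Simon. Characterisation of the class of bell-shaped functions. {\em Math. Z.} {\bf 301}, 2659--2683, 2022.

\bibitem{MT}
M.~Matsui and A.~Takemura. Integral representations of one dimensional projections for multivariate stable densities. arXiv:math/0608570, 2006.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}. {\em Problems and Theorems in Analysis II.} Springer, New York, 1976.

\bibitem{S}
T.~Simon. Positive stable densities and the bell-shape. {\em Proc. Amer. Math. Soc.} {\bf 143}, 885--895, 2015.

\bibitem{Y}
M.~Yamazato. On strongly unimodal infinitely divisible distributions. {\em Ann. Probab.} {\bf 10}, 589--601, 1982.

\bibitem{Z}
V.~M.~Zolotarev. {\em One-dimensional Stable Distributions.} American Mathematical Society, Providence, 1986.

\end{thebibliography}

\end{document}
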